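\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\s}{\mathfrak s}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Jj}{\mathcal J}
\newcommand{\tb}{\boldsymbol\theta}
\DeclareMathOperator{\USp}{USp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\Hg}{Hg}
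\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\NN}{Nm}
\DeclareMathOperator{\Tr}{Trace}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{A short proof of the effective Sato--Tate conjecture\\ for abelian varieties under GRH}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Mumford--Tate conjecture and the generalized Riemann hypothesis, Bucur, Fit\'e, and Kedlaya bounded the error term in the Sato--Tate conjecture for an abelian variety with connected Sato--Tate group. We give a short proof of their theorem, with the same uniformity in the variety and in the interval. We average over balls in the Sato--Tate group and estimate the resulting sum of characters by a telescoping identity and the Cauchy--Schwarz inequality. Neither Fourier analysis on a maximal torus nor the spectral theory of the Laplacian is needed.
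\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section: introduction}

Fix a number field $k$. Consider an abelian variety $A/k$ of dimension $g\geq 1$, and write $N$ for the absolute norm of its conductor. To a prime $\p\nmid N$ of $k$ one attaches the trace $a_\p\in\Z$ of Frobenius on the rational Tate module $V_\ell(A)$, for any $\ell$ prime to $\p$. By Weil's bound,
$$
\overline a_\p:=\frac{a_\p}{\sqrt{\NN(\p)}}\in[-2g,2g]\,.
$$
These numbers are expected to be distributed like the traces of random elements of the Sato--Tate group $\ST(A)$, a closed subgroup of $\USp(2g)$. Write $\mu$ for the law of the trace under the Haar probability measure of $\ST(A)$, and $\delta_X$ for the characteristic function of a set $X$. The Sato--Tate conjecture then says that, for each interval $I\subseteq[-2g,2g]$,
$$
\sum_{\NN(\p)\leq x}\delta_I(\overline a_\p)=(\mu(I)+o(1))\Li(x)\,,\qquad\text{where }\Li(x):=\int_2^x\frac{dt}{\log(t)}\,.
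$$

Bucur, Fit\'e, and Kedlaya \cite[Thm. 1.1]{BFK20} obtained a conditional power saving in this count, and our purpose is to give a simpler proof of their result. To state it, let $q$ be the rank of the complexified Lie algebra $\g$ of $\ST(A)$, let $\varphi$ be the number of positive roots of its semisimple part, and put
$$
\varepsilon_\g:=\frac{1}{2(q+\varphi)}\,,\qquad d:=\dim\ST(A)=q+2\varphi\,.
$$

\begin{theorem}[Effective Sato--Tate conjecture]\label{theorem: intro}
Assume that $\ST(A)$ is connected, that $A$ satisfies the Mumford--Tate conjecture, and that the $L$-function of each irreducible character of $\ST(A)$ satisfies the generalized Riemann hypothesis (Conjecture~\ref{conjecture: GRH}). Then every interval $I\subseteq[-2g,2g]$ satisfies
\begin{equation}\label{equation: main}
\sum_{\NN(\p)\leq x}\delta_I(\overline a_\p)=\mu(I)\Li(x)+O\left(\frac{x^{1-\varepsilon_\g}\log(Nx)^{2\varepsilon_\g}}{\log(x)^{1-4\varepsilon_\g}}\right)\qquad\text{for }x\geq 2\,,
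\end{equation}
with an implied constant depending only on $k$ and $g$.
\end{theorem}

In \cite{BFK20} this is stated for $x$ beyond a threshold depending on $N$ and $I$, which we will not need. Our proof in fact gives the exponent $1/(d+1)$ in place of $\varepsilon_\g=1/(d+q)$ (see Theorem~\ref{theorem: effectivest}). That improved exponent is due to Amri \cite{Amr26}; our contribution is the proof.

The first result of this kind was Murty's \cite{Mur85}, for elliptic curves without complex multiplication. Like the later treatments, ours starts from his estimate for the sum of an irreducible character $\chi$ over Frobenius classes, whose error term is proportional to the degree $d_\chi$. The problem is thus to approximate the characteristic function of $S:=\{u\in\ST(A):\Tr(u)\in I\}$ by a sum $\sum c_\chi\chi$ for which $\sum d_\chi|c_\chi|$ is small.

Following a plan of Bucur and Kedlaya \cite[\S5]{BK16}, the proof in \cite{BFK20} constructs a multivariate Vinogradov function on a maximal torus. It returns to characters through Gupta's formula for the inverse of the weight multiplicity matrix and Weyl's dimension formula, and it obtains uniformity in $A$ by specializing to a CM abelian variety. El Kaouni \cite{ElK26} treats more general sets by a spectral Beurling--Selberg construction. The work closest to ours is that of Amri \cite[\S2]{Amr26}, who views the group as a Riemannian manifold. He takes the spectral majorants of Colzani, Gigante, and Travaglini \cite{CGT11}, and bounds their coefficients by H\"ormander's local Weyl law and Cauchy--Schwarz on dyadic ranges of Laplace eigenvalues. Highest weights then serve to relate these eigenvalues to motivic weights.

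We replace these tools by two elementary observations. First, let $b_r$ be the uniform probability density on the ball of radius $r$ about the identity. Then
$$
b_r*b_r-b_{2r}*b_{2r}=(b_r-b_{2r})*(b_r+b_{2r})\,,
$$
and for a convolution of two class functions, $\sum d_\chi|c_\chi|$ is at most the product of their $L^2$ norms. Summing over dyadic $r$ yields a majorant as good as the spectral one, without counting representations or estimating their degrees (Proposition~\ref{proposition: majorant}). Second, the trace is a pure sinusoid along every translate of a Hodge circle. This bounds the volume near the boundary of $S$ uniformly in $I$, even when an endpoint of $I$ is a critical value of the trace (Lemma~\ref{lemma: boundary}).

The hypotheses and Murty's estimate are recalled in \S\ref{section: conjectures}, and the proof is given in \S\ref{section: efstc}. In \S\ref{section: application} we record what it gives for the interval variant of Linnik's problem considered in \cite{BFK20}.

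Several of the devices below are classical. The quantity $\sum d_\chi|c_\chi|$ is the norm of the Fourier algebra, and its bound for convolutions is standard \cite{Eym64}. Bella\"iche \cite{Bel16} used this norm systematically in effective forms of Chebotaryov's theorem. The dyadic summation is modeled on Bernstein's theorem on absolutely convergent Fourier series, and we truncate with an analogue of the kernel $(1+\cos\theta)^n$ of de la Vall\'ee Poussin. The idea of deriving uniformity in $A$ from Hodge circles comes from \cite{FKRS12} and \cite{BFK20}. Volume bounds for neighborhoods of general real algebraic sets, which we do not use, were given by Wongkew \cite{Won93}.

\subsection*{Notation and terminology}
Sums over $\p$ omit the primes dividing $N$. Implied constants depend only on $k$ and $g$, except that in \S\S\ref{section: background}--\ref{section: Hodge} we provisionally allow them to depend on $\ST(A)$. They never depend on $I$.

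\section{Conjectural framework}\label{section: conjectures}

This section fixes the hypotheses, which are those of \cite[\S2]{BFK20}.

\subsection{Sato--Tate groups}

Choose a prime $\ell$ and an isomorphism $\overline\Q_\ell\simeq\C$, and set $V:=V_\ell(A)\otimes\C$. The Zariski closure $G_\ell\subseteq\GSp_{2g}$ of the image of Galois contains the homotheties, by a theorem of Bogomolov. Write $\Gg\subseteq\GL(V)$ for the group of complex points of $G_\ell\cap\Sp_{2g}$. It is reductive, and $\ST(A)$ is by definition a maximal compact subgroup of it. In particular $\ST(A)$ is Zariski dense in $\Gg$, and in a suitable basis of $V$ it lies in $\USp(2g)$. The normalized Frobenius at $\p\nmid N$ determines a conjugacy class $y_\p$ of $\ST(A)$ with trace $\overline a_\p$ (see \cite[Chap. 8]{Ser12}).

Choose also an embedding of $k$ in $\C$, and let $J_0$ be the complex structure on $H_1(A_\C,\R)$, so that $J_0^2=-1$. The Hodge group $\Hg(A)$ is the smallest $\Q$-algebraic subgroup of $\GL(H_1(A_\C,\Q))$ whose real points contain the circle $\{e^{tJ_0}:t\in\R\}$.

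\begin{conjecture}[Mumford--Tate conjecture]\label{conjecture: MT}
The comparison isomorphism $H_1(A_\C,\Q)\otimes\Q_\ell\simeq V_\ell(A)$ identifies $\Hg(A)\times_\Q\Q_\ell$ with the identity component of $G_\ell\cap\Sp_{2g}$.
\end{conjecture}

When $\ST(A)$ is connected, the conjecture gives $\Gg=\Hg(A)(\C)$.

\subsection{Motivic $L$-functions}

Let $\chi$ be an irreducible character of $\ST(A)$, of degree $d_\chi$. Put $\delta(\chi)=1$ if $\chi$ is trivial, and $\delta(\chi)=0$ otherwise. As $V$ is faithful and self-dual, $\chi$ occurs in $V^{\otimes w}$ for some $w\geq0$; we call the least such $w$ the weight $w_\chi$. A subspace $V_\chi\subseteq V^{\otimes w_\chi}$ affording $\chi$ is stable under $\Gg$ and under homotheties, and so is a Galois representation. Let $L(\chi,s)$ be its $L$-function, normalized so that the local roots at $\p\nmid N$ are the eigenvalues of $y_\p$ on $V_\chi$. At the remaining primes the local roots have absolute value at most $1$. Let $\Lambda(\chi,s)$ be the completion of $L(\chi,s)$ by the conductor and the gamma factors, as in \cite{Ser69}.

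\begin{conjecture}[Generalized Riemann hypothesis]\label{conjecture: GRH}
The function $(s(s-1))^{\delta(\chi)}\Lambda(\chi,s)$ is entire of order $1$, all of its zeros have real part $1/2$, and $\Lambda(\chi,s)=\epsilon\Lambda(\overline\chi,1-s)$ for a constant $\epsilon$ of absolute value $1$.
\end{conjecture}

We use this conjecture only through the prime number theorem for $L(\chi,s)$. The form below is due to Murty \cite[Prop. 4.1]{Mur85}; see also \cite[(2.4)]{BK16}, and \cite[\S2.2]{BFK20} for the role of $w_\chi$.

\begin{proposition}[Murty's estimate]
If $\chi$ satisfies Conjecture~\ref{conjecture: GRH}, then
\begin{equation}\label{equation: Murty}
\sum_{\NN(\p)\leq x}\chi(y_\p)=\delta(\chi)\Li(x)+O\big(d_\chi\sqrt x\log(N(x+w_\chi))\big)\qquad\text{for }x\geq2\,.
\end{equation}
\end{proposition}

\begin{remark}
We recall how to read \eqref{equation: Murty} off the textbook statement \cite[Thm. 5.15]{IK04}. By that theorem, the sum up to $x$ of the Dirichlet coefficients of $-L'/L$ is $\delta(\chi)x+O(\sqrt x\log(x)\log(x^D\mathfrak q))$, where $D=[k:\Q]d_\chi$ and $\mathfrak q$ is the analytic conductor. The shifts in the gamma factors are at most $1+w_\chi/2$, and the conductor is at most $(|\disc_{k/\Q}|N)^{d_\chi}$. Indeed, a conductor exponent is the integral over $t\geq-1$ of the codimension of the invariants of the $t$-th upper ramification group \cite{Ulm16}. This codimension is at most $d_\chi$ for $V_\chi$, and it vanishes whenever it vanishes for $V$. Hence $\log(x^D\mathfrak q)=O(d_\chi\log(N(x+w_\chi)))$. Higher prime powers and primes dividing $N$ contribute $O(d_\chi(\sqrt x+\log(N))\log(x))$, and partial summation gives \eqref{equation: Murty}.
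\end{remark}

\section{Effective Sato--Tate conjecture}\label{section: efstc}

Throughout this section we write $G:=\ST(A)$, and we assume that $G$ is connected and that Conjecture~\ref{conjecture: MT} holds. After setting up notation in \S\ref{section: background}, we construct in \S\ref{section: majorant} a majorant for any conjugation-invariant set with small boundary. In \S\ref{section: Hodge} we check that the sets cut out by the trace have small boundary, and in \S\ref{section: proof} we apply Murty's estimate.

\subsection{Compact group background}\label{section: background}

Let $m$ be the Haar probability measure of $G$, and let $T\colon G\rightarrow[-2g,2g]$ be the trace. The Hilbert--Schmidt distance from $u\in G$ to the identity is
$$
|u|:=\sqrt{4g-2T(u)}\leq\sqrt{8g}\,.
$$
It is a class function satisfying $|u^{-1}|=|u|$ and $|uv|\leq|u|+|v|$. Put $B_r:=\{u\in G:|u|<r\}$ and $b_r:=\delta_{B_r}/m(B_r)$. Since $G$ is a $d$-dimensional submanifold of the space of matrices,
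\begin{equation}\label{equation: ball}
\|b_r\|_2^2=m(B_r)^{-1}=O(r^{-d})\qquad\text{for }0<r\leq\sqrt{8g}\,,
\end{equation}
while $b_r=1$ for $r>\sqrt{8g}$. For $S\subseteq G$, let
$$
\partial_rS:=SB_r\cap(G\setminus S)B_r
$$
be the set of those $u$ for which $uB_r$ meets both $S$ and its complement.

For a square-integrable class function $f$, define the norm
$$
\lambda(f):=\sum_\chi d_\chi\,|\langle f,\chi\rangle|\,,
$$
where $\chi$ runs over the irreducible characters. Convolution of class functions is commutative, and Schur orthogonality gives
\begin{equation}\label{equation: Schur}
d_\chi\langle f*h,\chi\rangle=\langle f,\chi\rangle\langle h,\chi\rangle\,.
\end{equation}
By Cauchy--Schwarz and Parseval, it follows that
\begin{equation}\label{equation: CS}
\lambda(f*h)\leq\|f\|_2\,\|h\|_2\,.
\end{equation}

\subsection{A majorant built from balls}\label{section: majorant}

Majorants with the same bounds on the integral and on $\lambda$ as those below are obtained by spectral methods in \cite[\S2.2]{Amr26}.

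\begin{proposition}\label{proposition: majorant}
Let $S\subseteq G$ be a conjugation-invariant Borel set such that $m(\partial_rS)\leq Kr$ for all $r>0$. For every $0<\Delta\leq1$, there is a real-valued function $F$ on $G$ with the following properties:
\begin{enumerate}[i)]
\item $F$ is a linear combination of irreducible characters of weight at most $\lceil\Delta^{-3}\rceil$.
\item $F\geq\delta_S$ and $\int F\,dm=m(S)+O(\Delta)$.
\item $\lambda(F)=O(\Delta^{(1-d)/2})$ if $d\geq2$, and $\lambda(F)=O(\log(2/\Delta))$ if $d=1$.
\end{enumerate}
The implied constants depend only on $G$ and $K$.
\end{proposition}

\begin{proof}
Let $n:=\lceil\Delta^{-3}\rceil$, and let $P$ be the probability density on $G$ proportional to $(2g+T(u))^n=(4g-|u|^2/2)^n$. Comparing its values outside $B_\Delta$ with its values on $B_{\Delta/2}$, we get
$$
\tau:=\int_{G\setminus B_\Delta}P\,dm\leq\frac{1}{m(B_{\Delta/2})}\left(\frac{4g-\Delta^2/2}{4g-\Delta^2/8}\right)^n=O\big(\Delta^{-d}e^{-3/(32g\Delta)}\big)=O(\Delta)\,.
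$$
Define
$$
E:=SB_{3\Delta}\,,\qquad F:=\delta_E*b_\Delta*b_\Delta*P+\tau\,.
$$
As $T^w$ is the character of $V^{\otimes w}$, only characters of weight at most $n$ occur in $P$. Thus i) follows from \eqref{equation: Schur}.

The probability density $b_\Delta*b_\Delta*P$ gives mass at least $1-\tau$ to $B_{3\Delta}$. Hence $F\geq1$ on $S$, and clearly $F\geq0$ everywhere. Moreover $\int F\,dm=m(E)+\tau$ and $S\subseteq E\subseteq S\cup\partial_{3\Delta}S$. This proves ii).

Since $|\langle P,\chi\rangle|\leq d_\chi$, convolution with $P$ does not increase $\lambda$. For iii), it therefore suffices to bound the norm of
$$
\delta_E*b_\Delta*b_\Delta=m(E)+\sum_r\big(\delta_E*(b_r-b_{2r})\big)*(b_r+b_{2r})\,,
$$
where the telescoping sum runs over those $r\in\{\Delta,2\Delta,4\Delta,\dots\}$ with $r\leq\sqrt{8g}$. The function $\delta_E*(b_r-b_{2r})$ takes values in $[-1,1]$ and vanishes outside $\partial_{2r}E\subseteq\partial_{5r}S$, so its $L^2$ norm is $O(r^{1/2})$. By \eqref{equation: ball}, the $L^2$ norm of $b_r+b_{2r}$ is $O(r^{-d/2})$. Now \eqref{equation: CS} gives
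$$
\lambda(F)=O\Big(1+\sum_r r^{(1-d)/2}\Big)\,,
$$
which is iii).
\end{proof}

\subsection{Hodge circles}\label{section: Hodge}

An element $J\in\Lie(G)$ with $J^2=-1$ generates a \emph{Hodge circle}
$$
e^{tJ}=\cos(t)+J\sin(t)\,,\qquad t\in\R/2\pi\Z\,.
$$
The next lemma is known from the study of the Sato--Tate axioms (see \cite[\S3]{FKRS12}, \cite[Rem. 2.3]{FKS16}, and \cite[Thm. 4.3]{Sut19}). We include a direct proof.

\begin{lemma}\label{lemma: Hodge}
The group $G$ has the following properties.
\begin{enumerate}[i)]
\item We have $d\geq1$, and $\Lie(G)$ has a basis $J_1,\dots,J_d$ with $J_j^2=-1$ for all $j$.
\item For fixed $g$, there are only finitely many possibilities for $G$ up to conjugacy in $\GL_{2g}(\C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that $\g=\Lie(G)\otimes\C$ is the Lie algebra of $\Gg=\Hg(A)(\C)$. The set $\Jj:=\{J\in\g:J^2=-1\}$ contains $J_0$, so $d\geq1$. It is stable under conjugation by $\Gg$, so its span is an ideal of $\g$. This span is then the Lie algebra of the algebraic subgroup of $\Gg$ generated by the tori $\{a+bJ:a^2+b^2=1\}$, for $J\in\Jj$ (see \cite[Prop. 2.2, Thm. 7.6]{Bor91}). That subgroup is stable under $\Aut(\C)$, hence defined over $\Q$, and it contains the circle $e^{\R J_0}$. By the definition of $\Hg(A)$ it equals $\Gg$, and so $\Jj$ spans $\g$.

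For $J\in\Jj$, the compact group $e^{\R J}$ can be conjugated into $G$ by an element of $\Gg$. Thus $J$ is conjugate to an element of $\Jj\cap\Lie(G)$. The complex span of $\Jj\cap\Lie(G)$ is stable under $G$, hence under its Zariski closure $\Gg$. It therefore contains $\Jj$ and equals $\g$, which proves i).

For ii), write $\g=\s\times\fa$ with $\s$ semisimple and $\fa$ abelian, and decompose $V$ into irreducible $\g$-modules $V_l$. Up to isomorphism, there are finitely many semisimple Lie algebras of dimension at most $4g^2$, each with finitely many modules of dimension at most $2g$. So we may fix $\s$ and the $\s$-modules $V_l$. By Schur's lemma, the component in $\fa$ of an element $J\in\Jj$ acts on $V_l$ as a scalar. This scalar is $\Tr(J|V_l)/\dim(V_l)$, because $\s$ acts with trace zero. As the eigenvalues of $J$ are $\pm i$, these components lie in a fixed finite set, and they span $\fa$. This leaves finitely many possibilities for $\g$ up to conjugacy, hence for $\Gg$ and for its maximal compact subgroup $G$.
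\end{proof}

\begin{lemma}\label{lemma: boundary}
For every interval $I\subseteq[-2g,2g]$, the set $S=T^{-1}(I)$ satisfies $m(\partial_rS)=O(r)$ for all $r>0$.
\end{lemma}

\begin{proof}
We may assume that $r$ is small in terms of $G$. By Lemma~\ref{lemma: Hodge}, the map $\Phi(\tb):=e^{\theta_1J_1}\cdots e^{\theta_dJ_d}$ from $\R^d$ to $G$ is a local diffeomorphism at the origin. Hence $B_r\subseteq\Phi(Q)$ for a cube $Q=[-s,s]^d$ with $s=O(r)$ and $s\leq1$. Let $u\in\partial_rS$. By continuity, $T(u\Phi(\tb))=\alpha$ for some $\tb\in Q$ and some endpoint $\alpha$ of $I$.

We first move from $\tb$ to an edge of $Q$. For $|t|\leq s$, the matrix
$$
\frac{\cos(s)}{\cos(t)}\,e^{tJ_j}=\cos(s)+J_j\cos(s)\tan(t)
$$
lies on the segment joining $e^{-sJ_j}$ and $e^{sJ_j}$. Multiplying over $j$, we find $c\in[\cos(s)^d,1]$ such that $c\,\Phi(\tb)$ is a convex combination of the values of $\Phi$ at the vertices of $Q$. Since the trace is linear and the union of the edges is connected, $T(u\Phi(\cdot))$ takes the value $c\alpha$ on some edge. Along that edge $\Phi$ has the form $ve^{tJ}v'$ with $|t|\leq s$, where $v,v'\in G$ and $J\in\{J_1,\dots,J_d\}$ depend only on the edge. As $T(uve^{tJ}v')=T(v'uve^{tJ})$, the element $v'uv$ belongs to
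$$
Z:=\big\{z\in G: T(ze^{tJ})\in\alpha\cdot[\cos(s)^d,1]\text{ for some }|t|\leq s\big\}\,.
$$
There are $O(1)$ choices for the edge and for $\alpha$, and $m$ is bi-invariant. So it suffices to prove that $m(Z)=O(s)$.

The function $T$ is real analytic and not identically zero on the connected group $G$, so $T(z)\neq0$ for almost all $z$. For such $z$,
$$
T(ze^{tJ})=T(z)\cos(t)+T(zJ)\sin(t)=R\cos(t-t_0)
$$
for some $R>0$ and $t_0\in\R$. Whatever the value of $\alpha/R$, the part of $(\alpha/R)\cdot[\cos(s)^d,1]$ lying in $[-1,1]$ has length at most $1-\cos(s)^d=O(s^2)$. Since $\arccos$ is H\"older continuous of exponent $1/2$, the preimage of this part under the cosine consists of at most two arcs of length $O(s)$. Extending these arcs by $s$ at both ends, we see that $\{t\in\R/2\pi\Z:ze^{tJ}\in Z\}$ has measure $O(s)$. Therefore
\[
m(Z)=\int_G\frac1{2\pi}\int_0^{2\pi}\delta_Z(ze^{tJ})\,dt\,dm(z)=O(s)\,.\qedhere
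\]
\end{proof}

\subsection{Main theorem}\label{section: proof}

The constants in \eqref{equation: ball} and in Lemma~\ref{lemma: boundary} depend only on the isomorphism class of the pair $(G,T)$. By part ii) of Lemma~\ref{lemma: Hodge}, they can be chosen in terms of $g$ alone. The same then holds for the constants in Proposition~\ref{proposition: majorant}, when it is applied to $T^{-1}(I)$ or to its complement (these two sets have the same $\partial_r$).

\begin{theorem}\label{theorem: effectivest}
Keep the hypotheses of Theorem~\ref{theorem: intro}. Let $x\geq2$, and put $\eta:=\log(x)\log(Nx)/\sqrt x$. Then every interval $I\subseteq[-2g,2g]$ satisfies
$$
\sum_{\NN(\p)\leq x}\delta_I(\overline a_\p)-\mu(I)\Li(x)=
\begin{cases}
O\big(\eta^{2/(d+1)}\,x/\log(x)\big)&\text{if }d\geq2\,,\\[3pt]
O(\eta\,x)&\text{if }d=1\,,
\end{cases}
$$
with implied constants depending only on $k$ and $g$.
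\end{theorem}

\begin{proof}
The left-hand side is $O(x/\log(x))$ by Chebyshev's bound, so we may assume that $\eta<1$. Let $F$ be the majorant given by Proposition~\ref{proposition: majorant} for
$$
S:=T^{-1}(I)\,,\qquad\Delta:=\eta^{2/(d+1)}\,.
$$
Since $\Delta^{-1}\leq\eta^{-1}=O(\sqrt x)$, each character $\chi$ occurring in $F$ has $w_\chi=O(x^{3/2})$, and thus $\log(N(x+w_\chi))=O(\log(Nx))$. Applying \eqref{equation: Murty} to these characters, we obtain
\begin{align*}
\sum_{\NN(\p)\leq x}\delta_I(\overline a_\p)\leq\sum_{\NN(\p)\leq x}F(y_\p)
&=\Li(x)\int F\,dm+O\big(\lambda(F)\sqrt x\log(Nx)\big)\\
&=\mu(I)\Li(x)+O\left(\big(\Delta+\lambda(F)\eta\big)\frac{x}{\log(x)}\right).
\end{align*}
The factor $\Delta+\lambda(F)\eta$ is $O(\Delta)$ if $d\geq2$, and $O(\eta\log(x))$ if $d=1$. This is the required upper bound.

The same argument bounds from above the number of $\p$ with $y_\p\subseteq G\setminus S$. By \eqref{equation: Murty} for the trivial character, the total number of primes in the sum is $\Li(x)+O(\eta\,x/\log(x))$. Subtracting gives the lower bound.
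\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: intro}]
The expression inside the $O$ in \eqref{equation: main} equals $(\eta\log(x))^{2\varepsilon_\g}\,x/\log(x)$. If $\eta\geq1$, Chebyshev's bound suffices. If $\eta<1$ and $d\geq2$, we apply Theorem~\ref{theorem: effectivest} and note that $2\varepsilon_\g=2/(d+q)\leq2/(d+1)$. If $d=1$, then $2\varepsilon_\g=1$ and the two theorems have the same error term.
\end{proof}

\begin{remark}
In deducing Theorem~\ref{theorem: effectivest} from \eqref{equation: Murty}, we used the Mumford--Tate conjecture only to show that $\Jj$ spans $\g$. One can instead quote a deep theorem of Pink \cite[Thm. 5.10]{Pin98}: over $\overline\Q_\ell$, the identity component of $G_\ell$ is generated by the images of cocharacters with weights in $\{0,1\}$. Its Lie algebra $\C\oplus\g$ is then spanned by idempotents $e$. A nonscalar idempotent in the Lie algebra of $\GSp_{2g}$ has rank $g$, so its component in $\g$ is $e-1/2$, and $i(2e-1)\in\Jj$. The deduction is therefore valid without Conjecture~\ref{conjecture: MT}.
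\end{remark}

\section{An application}\label{section: application}

As in \cite[\S4.1]{BFK20}, the effective count bounds the least prime whose normalized trace lies in a given interval.

\begin{corollary}
Keep the hypotheses of Theorem~\ref{theorem: intro}. Let $I\subseteq[-2g,2g]$ be an interval with $\mu(I)>0$, and put $Y:=\log(16N)/\mu(I)$. Then $\overline a_\p\in I$ for some prime $\p\nmid N$ with
$$
\NN(\p)=O\big(\mu(I)^{-(d+1)}\log(NY)^2\log(Y)^4\big)\,.
$$
\end{corollary}

\begin{proof}
For $x\geq3$ and any $d$, the error term in Theorem~\ref{theorem: effectivest} is $O((\eta\log(x))^{2/(d+1)}\Li(x))$. The count is thus positive once $\mu(I)^{-(d+1)/2}\eta\log(x)$ is small enough in terms of $k$ and $g$. Take $x=C\mu(I)^{-(d+1)}\log(NY)^2\log(Y)^4$ with $C\geq3$. Then $\log(x)=O(\log(C)\log(Y))$ and $\log(Nx)=O(\log(C)\log(NY))$, so
$$
\mu(I)^{-(d+1)/2}\eta\log(x)=O\big(\log(C)^3/\sqrt C\big)\,.
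$$
It remains to choose $C$ large in terms of $k$ and $g$.
\end{proof}

\begin{thebibliography}{FKRS12}

\bibitem[Amr26]{Amr26} M. A. Amri, \emph{Effective Chebotarev--Sato--Tate distribution for abelian varieties with applications}, arXiv:2610.36464 (2026).

\bibitem[Bel16]{Bel16} J. Bella\"iche, \emph{Th\'eor\`eme de Chebotarev et complexit\'e de Littlewood}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{49} (2016), 579--632.

\bibitem[Bor91]{Bor91} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Grad. Texts in Math. 126, Springer, 1991.

\bibitem[BFK20]{BFK20} A. Bucur, F. Fit\'e, and K. S. Kedlaya, \emph{Effective Sato--Tate conjecture for abelian varieties and applications}, arXiv:2002.08807 (2020).

\bibitem[BK16]{BK16} A. Bucur and K. S. Kedlaya, \emph{An application of the effective Sato--Tate conjecture}, Contemp. Math. \textbf{663} (2016), 45--56.

\bibitem[CGT11]{CGT11} L. Colzani, G. Gigante, and G. Travaglini, \emph{Trigonometric approximation and a general form of the Erd\H{o}s Tur\'an inequality}, Trans. Amer. Math. Soc. \textbf{363} (2011), 1101--1123.

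\bibitem[ElK26]{ElK26} Y. El Kaouni, \emph{Beurling--Selberg approximation on Riemannian manifolds and effective Sato--Tate equidistribution for moving families}, arXiv:2610.42022 (2026).

\bibitem[Eym64]{Eym64} P. Eymard, \emph{L'alg\`ebre de Fourier d'un groupe localement compact}, Bull. Soc. Math. France \textbf{92} (1964), 181--236.

\bibitem[FKRS12]{FKRS12} F. Fit\'e, K. S. Kedlaya, V. Rotger, and A. V. Sutherland, \emph{Sato--Tate distributions and Galois endomorphism modules in genus $2$}, Compos. Math. \textbf{148} (2012), 1390--1442.

\bibitem[FKS16]{FKS16} F. Fit\'e, K. S. Kedlaya, and A. V. Sutherland, \emph{Sato--Tate groups of some weight $3$ motives}, Contemp. Math. \textbf{663} (2016), 57--101.

\bibitem[IK04]{IK04} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem[Mur85]{Mur85} V. K. Murty, \emph{Explicit formulae and the Lang--Trotter conjecture}, Rocky Mountain J. Math. \textbf{15} (1985), 535--551.

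\bibitem[Pin98]{Pin98} R. Pink, \emph{$\ell$-adic algebraic monodromy groups, cocharacters, and the Mumford--Tate conjecture}, J. Reine Angew. Math. \textbf{495} (1998), 187--237.

\bibitem[Ser69]{Ser69} J.-P. Serre, \emph{Facteurs locaux des fonctions z\^eta des vari\'et\'es alg\'ebriques (d\'efinitions et conjectures)}, S\'eminaire Delange--Pisot--Poitou \textbf{11} (1969/70), exp. 19.

\bibitem[Ser12]{Ser12} J.-P. Serre, \emph{Lectures on $N_X(p)$}, CRC Press, 2012.

\bibitem[Sut19]{Sut19} A. V. Sutherland, \emph{Sato--Tate distributions}, Contemp. Math. \textbf{740} (2019), 197--248.

\bibitem[Ulm16]{Ulm16} D. Ulmer, \emph{Conductors of $\ell$-adic representations}, Proc. Amer. Math. Soc. \textbf{144} (2016), 2291--2299.

\bibitem[Won93]{Won93} R. Wongkew, \emph{Volumes of tubular neighbourhoods of real algebraic varieties}, Pacific J. Math. \textbf{159} (1993), 177--184.

\end{thebibliography}

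\end{document}
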